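\documentclass[a4paper]{amsart}
\usepackage{amsmath,amssymb,hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newcommand{\rr}{\mathbb R}
\newcommand{\rx}{{\rm x}}
\newcommand{\ii}{{\rm i}}
\newcommand{\p}{\partial}
\newcommand{\eps}{\varepsilon}
\newcommand{\one}{\mathbf 1}
\newcommand{\cH}{\mathcal H}
\newcommand{\cN}{\mathcal N}
\newcommand{\cZ}{\mathcal Z}
\newcommand{\bY}{\mathbf Y}
\newcommand{\bD}{\mathbf D}
\newcommand{\bn}{\mathbf n}
\newcommand{\oi}{{\rm out/in}}
\newcommand{\Hco}{H^{\rm co}}
\newcommand{\jt}{\langle t\rangle}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\WF}{WF}
\DeclareMathOperator{\Ric}{Ric}

\begin{document}
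\title[In and out states with radiation and moving bodies]{Unitary equivalence and Hadamard property of the \emph{in} and \emph{out} states on spacetimes with radiation and moving bodies}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider massive Dirac and Klein--Gordon fields on asymptotically flat spacetimes which may contain radiation and finitely many bodies in relative motion. Any power rate of decay is allowed, with no smallness or non-trapping condition. We prove that the \emph{in} and \emph{out} vacua exist and are unitarily equivalent, so that the $S$-matrix exists on Fock space. They are Hadamard states under a bound on the blue-shift of light rays. For radiative metrics decaying at rate $\mu$, this bound holds if $\mu\geq1$, and follows from the vacuum Einstein equation if $\mu>2/3$. For every $\mu<1$ we construct a radiative metric whose Dirac \emph{in} vacuum is not Hadamard.
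\end{abstract}
\maketitle

\section{Introduction}
\subsection{\emph{In/out} vacua and particle creation}
Three questions arise for a free quantum field on a spacetime which settles down at early and late times. Do the \emph{in} and \emph{out} vacua exist? Are they \emph{Hadamard states}, so that the stress-energy tensor can be renormalized? Are their Fock representations \emph{unitarily equivalent}, so that finitely many particles are created and there is an $S$-matrix?

Wald \cite{Wa} and Dimock \cite{Di} answered the third question for scalar fields and compactly supported perturbations of Minkowski space; see \cite{Ru} for external potentials. The first two were answered on asymptotically static spacetimes by G\'erard and Wrochna \cite{GW} for Klein--Gordon fields, and by G\'erard and Stoskopf \cite{GS} for Dirac fields.

An isolated gravitating system is usually not asymptotically static in the sense of \cite{GW,GS}, where $\p_tg=O(|t|^{-1-\mu})$ uniformly in space. All time derivatives of a gravitational wave $r^{-1}F(t-r,\omega)$ have the non-integrable size $t^{-1}$. For bodies in relative motion, $\p_tg$ does not decay at all. In this paper we treat the three questions in the presence of both effects.

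\subsection{Results}
\subsubsection{The spacetimes}
Let $M=\rr_t\times\rr^d_\rx$ with $d\geq3$ odd, and set $r=|\rx|$, $\rho=(1+t^2+r^2)^{1/2}$. A background consists of a metric $g$, a real one-form $A$ and a real mass function $m$. We compare it with the flat background $(\eta,0,m_0)$, $m_0>0$, and write $p=(g-\eta,A,m-m_0)$.

The precise hypotheses are in Subsect.~\ref{sec:hyp}. Hypothesis (H1) is a bounded geometry condition. Hypothesis (H2) says that $p=O(\rho^{-\mu})$, for some $\mu>0$, outside a cone $r\leq v|t|$ with $v<1$. Hypothesis (H3) says that $p$ varies slowly along \emph{one} vector field
\[
Y=\p_t+(b_0+b_1)\cdot\p_\rx .
\]
Here $b_0$ is the velocity of the bodies and $b_1$ that of the radiation, so $Y$ may become null at infinity.

We write the Dirac equation as $\p_t\psi=\ii H(t)\psi$, with unitary evolution $U(t,s)$. The energy for observers who follow the bodies is
\[
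\Hco(t)=H(t)+B[b_0],\qquad B[b]=\tfrac12(b\cdot D_\rx+D_\rx\cdot b).
\]
Hypothesis (H4) is a mass gap for $\Hco(t)$ at large $|t|$. Finally (H5) is a polynomial bound on frequency shifts along light rays.

\subsubsection{The \emph{in/out} states}
\begin{theorem}\label{thm:main}
Assume {\rm (H1)--(H4)}.
\begin{enumerate}
\item The norm limits
\begin{equation}\label{eq:lim}
c^\pm_{\rm out}=\lim_{t\to+\infty}U(0,t)\one_{\rr^\pm}(\Hco(t))U(t,0),\quad
c^\pm_{\rm in}=\lim_{t\to-\infty}U(0,t)\one_{\rr^\pm}(\Hco(t))U(t,0)
\end{equation}
exist and define pure quasi-free states $\omega_\oi$.
\item The singular values of $K=c^+_{\rm out}-c^+_{\rm in}$ satisfy $s_j(K)=O(j^{-N})$ for all $N$. In particular the expected number of created particles is finite, and the Fock representations of $\omega_{\rm in}$ and $\omega_{\rm out}$ are unitarily equivalent.
\item If {\rm (H5)} also holds, then $\omega_\oi$ are Hadamard states, and the kernel of $K$ belongs to the Schwartz space $\mathcal S(\rr^{2d})$.
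\end{enumerate}
The same statements hold for the Klein--Gordon field if $A=0$ and $\inf m>0$. In that case {\rm (H4)} is not needed.
\end{theorem}

Suppose that $b_0=0$ for large $|t|$ and that the Dirac Hamiltonian $H(t)$ converges in $B(H^1,L^2)$ to static Hamiltonians $H_\oi$. Then by Lemma \ref{lem:sgn} we can replace $\Hco(t)$ by $H_\oi$ in \eqref{eq:lim}, which is the definition used in \cite{GS}.

The theorem applies to any finite family of stars which arrive with distinct velocities, interact and radiate, and leave as another such family; see Example \ref{ex:bodies}. It does not cover massless fields, black holes or eternally orbiting binaries.

\subsubsection{Radiative metrics and the Einstein equation}
Let $\Gamma^I$ denote products of generators of the Poincar\'e group and of dilations. The usual estimates of the vector field method read
\begin{equation}\tag{$K_\mu$}
|\Gamma^Ip|\leq C_I\rho^{-\mu}\quad\hbox{for all }I .
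\end{equation}

\begin{theorem}\label{thm:rad}
Let $A=0$, $m=m_0$, and assume {\rm (H1)} and $(K_\mu)$ for some $\mu>0$.
\begin{enumerate}
\item Hypotheses {\rm (H2)--(H4)} hold, so the $S$-matrix exists.
\item Hypothesis {\rm (H5)} holds, so $\omega_\oi$ are Hadamard, if $\mu\geq1$. It also holds if $\mu>2/3$ and $\Ric(g)=O(\rho^{-1}\langle r-|t|\rangle^{-1-\delta})$ for some $\delta>0$.
\item Let $d=3$. For every $0<\mu<1$ there is a spherically symmetric metric satisfying {\rm (H1)} and $(K_\mu)$ for which the Dirac \emph{in} state is \emph{not} Hadamard.
\end{enumerate}
\end{theorem}

Thus finite particle creation needs only slow variation, while the Hadamard property has the sharp threshold $\mu=1$. The Einstein equation restores it below this threshold. We do not know whether $2/3$ is optimal.

\begin{corollary}\label{cor:HV}
On the global vacuum perturbations of Minkowski space constructed in \cite{HV}, Dirac and Klein--Gordon fields of any mass $m_0>0$ have unitarily equivalent Hadamard \emph{in} and \emph{out} vacua.
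\end{corollary}

\subsubsection{Related work}
The closest results concern scalar fields. Molodyk and Vasy \cite{MV} construct the Feynman propagator on radiative asymptotically flat spacetimes. Molodyk \cite{Mo} develops classical and quantum scattering theory for massive scalar fields on asymptotically flat spacetimes, and proves in particular that the \emph{in/out} states are Hadamard. The scalar case of Corollary \ref{cor:HV} overlaps with that work, and we claim no priority for it. Asymptotically static potentials are considered in \cite{BDG}. To our knowledge, the Dirac case, the treatment of moving bodies, the existence of the $S$-matrix at arbitrary decay rate without any null structure, and the counterexample are new.

\subsection{Outline of the proof}
Plane waves create no particles, because they have a null Killing field \cite{Gi}. Our field $Y$ is only approximately Killing, and the energy it defines has no gap. We therefore slow it down to the speed $1-\eps$, with $\eps=\jt^{-\mu/2}$. The resulting observers see a gap of order $\eps^{1/2}$, and a geometry which varies at rate $\eps$. In their frame the problem is adiabatic.

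The adiabatic theorem to all orders is classical \cite{ASY,Ne,Sj}. We prove the version we need with a truncated Hilbert transform in time, in the spirit of \cite{Sj} and of the filters of \cite{HW}. This operator has finite range, which yields the spatial decay of $K$.

The Hadamard property follows if the errors made in the far past are at most polynomially blue-shifted. The counterexample uses a stronger blue-shift, a weak form of the mechanism behind the Hawking effect \cite{FH}.

\subsection{Plan of the paper}
Sect.~\ref{sec:quant} recalls the quantization of Dirac fields. Sect.~\ref{sec:geom} contains the hypotheses, examples and the basic estimates, and Sect.~\ref{sec:ad} two abstract lemmas. Thm.~\ref{thm:main} is proved in Sect.~\ref{sec:inout} for Dirac fields and in Sect.~\ref{sec:KG} for Klein--Gordon fields. Sect.~\ref{sec:rad} deals with radiative metrics.

\subsection{Notation}
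The signature is $(-,+,\dots,+)$. We set $D_\rx=-\ii\p_\rx$, $\omega=\rx/r$, and write covectors as $\xi=(\tau,k)$. The norm of $H^s(\rr^d)$ is $\|\cdot\|_s$, and $\|\cdot\|=\|\cdot\|_0$. We write $f\in S^\delta$ if $\p^\alpha f=O(\rho^{\delta-|\alpha|})$ on $M$ for all $\alpha$, and use $S^\delta(\rr)$, $S^\delta(\rr^d)$ similarly. The symbols $\lesssim$, $\simeq$ denote inequalities up to constants, and $O(T^{-\infty})$ means $O(T^{-N})$ for all $N$. We fix an even $\chi\in C_0^\infty((-1,1);[0,1])$ equal to $1$ on $[-\frac12,\frac12]$.

\section{Quantization of Dirac equations}\label{sec:quant}
We refer to \cite{DG,GS,Ho} for the standard facts in this section.

\subsection{Hamiltonian form}
Write
\[
g=-c^2dt^2+h_{ij}(d\rx^i+w^idt)(d\rx^j+w^jdt),
\]
and let $D$ be the Dirac operator with mass $m$, minimally coupled to $A$. We trivialize the spinor bundle with the frame $e_0=c^{-1}(\p_t-w\cdot\p_\rx)$, $e_j=(h^{-1/2})_j^l\p_l$, and multiply spinors by $|h|^{1/4}$. The conserved scalar product is then that of $\cH=L^2(\rr^d;\mathbb C^{2^{(d+1)/2}})$, and $D\psi=0$ becomes $\p_t\psi=\ii H(t)\psi$ with
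\[
H(t)=\tfrac12\sum_{j=1}^d(a^jD_j+D_ja^j)+a^0 .
\]
The Hermitian matrices $a^j$ are smooth functions of $(p,\p p)$. For $p=0$ we get $H_0=\alpha\cdot D_\rx+\beta m_0$, with $H_0^2=-\Delta+m_0^2$. The operator $H(t)$ is unchanged if $(g,m)$ is replaced by $(\Omega^2g,\Omega^{-1}m)$.

The principal symbol $\sigma(H)$ has eigenvalues $\tau_\pm=w\cdot k\pm c|k|_h$, with eigenprojections $\pi_\pm$. The characteristic set is $\cN=\cN^+\cup\cN^-$, where $\cN^\pm=\{\tau=\tau_\pm,\ k\neq0\}$. A future timelike vector is positive on $\cN^+$ and negative on $\cN^-$.

\subsection{Quasi-free states}
Let $G$ be the causal propagator, and $\varrho Gu\in\cH$ the Cauchy data of $Gu$ at $t=0$. Complementary orthogonal projections $c^\pm$ on $\cH$ define a pure quasi-free state with two-point functions
\[
(u|\Lambda^\pm u')_M=\langle c^\pm\varrho Gu,c^\pm\varrho Gu'\rangle,\qquad \Lambda^++\Lambda^-=\ii G .
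\]
Two such states have unitarily equivalent Fock representations if and only if $K=c_1^+-c_2^+$ is Hilbert--Schmidt \cite{SS}. The expected number of particles and antiparticles of one state in the other is ${\rm Tr}\,K^2$.

\subsection{Hadamard states}
The state is \emph{Hadamard} if $\WF(\Lambda^\pm)'\subset\cN^\pm\times\cN^\pm$. The two-point functions of two Hadamard states differ by smooth kernels. The next criterion is a standard use of vector-valued distributions, cf.~\cite{SVW}.

\begin{lemma}\label{lem:had}
Suppose that the solutions $\psi^\pm_f=U(\cdot,0)c^\pm f$ have wavefront set in $\cN^\pm$, with Fourier estimates uniform for $\|f\|\leq1$. Then the state is Hadamard.
\end{lemma}
\begin{proof}
By Green's formula $\|c^\pm\varrho Gu\|=\sup_{\|f\|\leq1}|(u|\psi^\pm_f)_M|$. The Cauchy--Schwarz inequality then gives $\WF(\Lambda^\pm)'\subset(\cN^\pm\cup o)\times(\cN^\pm\cup o)$, where $o$ is the zero section. These two sets are disjoint outside $o\times o$, and $\Lambda^++\Lambda^-=\ii G$. Hence $\WF(\Lambda^\pm)'\subset\WF(G)'\subset\cN\times\cN$, which excludes zero covectors.
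\end{proof}

\section{Spacetimes with radiation and moving bodies}\label{sec:geom}
\subsection{Hypotheses}\label{sec:hyp}
Fix $0<\mu\leq1$, $0<v<v'<1$ and $r_0>0$. We call $\cZ=\{r\geq v|t|,\ \rho\geq r_0\}$ the \emph{far zone}.

\begin{itemize}
\item[(H1)] $p$ and all its derivatives are bounded, and $c$, $h$ are uniformly positive.
\item[(H2)] $\p^\alpha p=O(\rho^{-\mu})$ on $\cZ$, for all $\alpha$.
\item[(H3)] There are $\rr^d$-valued $b_0,b_1\in S^0$ with the following properties. The field $b_0$ vanishes on $\cZ$, and $Y_0=\p_t+b_0\cdot\p_\rx$ satisfies $\sup_Mg(Y_0,Y_0)<0$. The field $b_1$ is supported in $\{v'|t|\leq r\leq2|t|\}$, and $|b_1|\leq1$. For $Y=Y_0+b_1\cdot\p_\rx$ we have
\[
\p^\alpha Y^jp=O(\rho^{-\mu j})\quad\hbox{on $M$, for all }\alpha,j .
\]
\item[(H4)] For some $\delta>0$ and all large $|t|$, $\Hco(t)$ has no spectrum in $[-\delta,\delta]$.
\item[(H5)] There is a vector field $Z$, bounded with all its derivatives, such that $Z\cdot\xi\gtrsim\jt^{-N}|\xi|$ on $\cN^+$ for some $N$, and
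\[
\Big|\frac d{dt}\log(Z\cdot\xi)\Big|\lesssim\jt^{-1}
\]
uniformly along the null bicharacteristics in $\cN^+$.
\end{itemize}

By (H1), $(M,g)$ is globally hyperbolic, the propagation speed is bounded, and $U(t,s)$ is bounded on each Sobolev space, uniformly for $|t-s|\leq1$. Since $Y_0$ is uniformly timelike, $\Hco(t)$ is uniformly elliptic, hence selfadjoint on $H^1$.

For any vector field $Z$ we have, along null bicharacteristics,
\begin{equation}\label{eq:shift}
\frac d{dt}(Z\cdot\xi)=\frac{(\mathcal L_Zg)(\xi^\sharp,\xi^\sharp)}{2\,dt(\xi^\sharp)},\qquad \xi^\sharp=g^{-1}\xi,\quad|dt(\xi^\sharp)|\simeq|k| .
\end{equation}
So (H5) holds with $Z=Y_0$ whenever $Y_0g_{\alpha\beta}=O(\jt^{-1})$.

We will use one elementary inequality. Let $0<\eps\leq1$ and $|b|\leq1-\eps$. By Cauchy--Schwarz, $(x^2+y^2)^{1/2}\geq(1-\eps/2)x+(\eps/2)^{1/2}y$ for $x,y\geq0$. Since $\|H_0u\|^2=\|\nabla u\|^2+m_0^2\|u\|^2$, we obtain
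\begin{equation}\label{eq:free}
\|(H_0+B[b])u\|\geq\tfrac\eps2\|\nabla u\|+\big((\tfrac\eps2)^{1/2}m_0-\|{\rm div}\,b\|_\infty\big)\|u\| .
\end{equation}

\subsection{Examples}
\begin{example}[Radiation]\label{ex:rad}
Assume (H1) and $(K_\mu)$; we may take $\mu\leq1$. Outside a compact set, let $b_1=\sgn(t)\zeta(r/|t|)\omega$, where $\zeta\in C_0^\infty((v',2);[0,1])$ equals $1$ near $1$. Let $b_0$ be compactly supported, equal to $-w$ times a cutoff to a large ball.

With $S=t\p_t+\rx\cdot\p_\rx$ and $\Omega_j=t\p_j+\rx_j\p_t$ we have
\[
\p_t\pm\p_r=(t\pm r)^{-1}(S\pm\omega\cdot\Omega).
\]
Outside a conic neighborhood of the light cone, each $\p_\alpha$ is a combination of the $\Gamma$'s with coefficients in $S^{-1}$. So $Y$ is such a combination everywhere, and $\p^\alpha Y^jp=O(\rho^{-\mu-j})$. This gives (H2) and (H3). Since $\Hco(t)\to H_0$ in $B(H^1,L^2)$, (H4) holds.
\end{example}

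\begin{example}[Moving bodies]\label{ex:bodies}
For each of the two ends $t\to\pm\infty$, take finitely many distinct velocities $|v_j|<1$, trajectories with $z_j(t)-v_jt\in S^{1-\mu}(\rr)$, and profiles $p_j\in S^{-\mu}(\rr^d)$. Suppose that each stationary background $p_j(\rx-v_jt)$ satisfies (H1), with $\p_t+v_j\cdot\p_\rx$ timelike. Let $\theta_j\in S^0$ be cutoffs to small disjoint cones around the rays $\rx=v_jt$, equal to $1$ on smaller cones for large $|t|$. Assume (H1) and
\[
p=\sum_j\theta_j\,p_j(\rx-z_j(t))+p_{\rm rad},\qquad p_{\rm rad}\hbox{ satisfying }(K_\mu).
\]
Take $v$ close to $1$, $b_0=\sum_j\theta_j\dot z_j$ outside a compact set, and $b_1$ as above. The $j$-th term is annihilated by $Y$ on the smaller cone, and satisfies $S^{-\mu}$ estimates elsewhere. So (H2) and (H3) hold. Hypothesis (H5) holds for instance if $\p p_{\rm rad}=O(\rho^{-1})$.

Let $H_j$ be the Hamiltonian of the $j$-th stationary background. The operator $H_j+v_j\cdot D_\rx$ is elliptic and flat at infinity, hence Fredholm. A partition of unity at scale $|t|$ and \eqref{eq:free} show that (H4) holds if all these operators are injective.

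Injectivity is automatic if each body is a Lorentz transform of a static metric, with $A=0$ and $m=m_0$. Indeed, a zero mode would be a square integrable, time independent solution in the rest frame. There the Hamiltonian is $c^{1/2}(D_h+\beta m_0)c^{1/2}$, where $D_h$ is the spatial Dirac operator, and $(D_h+\beta m_0)^2=D_h^2+m_0^2$.
\end{example}

\subsection{Observers slightly slower than light}
From now on we assume (H1)--(H4). Set
\[
\eps=\eps(t)=\jt^{-\mu/2},\qquad B_1=(1-\eps)B[b_1],\qquad L_\sigma(t)=\Hco(t)+\sigma B_1\quad(0\leq\sigma\leq1).
\]
Note that $\rho^{-1}\leq\rho^{-\mu}\leq\eps^2$.

\begin{lemma}\label{lem:gap}
There is $T_0$ such that for $|t|\geq T_0$ and $0\leq\sigma\leq1$, the operator $L_\sigma(t)$ is selfadjoint on $H^1$ and
\[
\eps\|u\|_1+\eps^{1/2}\|u\|\lesssim\|L_\sigma(t)u\| .
\]
\end{lemma}
\begin{proof}
Let $1=\theta_0+\theta_1$ be a partition of unity by functions of $r/|t|$, with $\theta_0$ supported in $r<v'|t|$ and $\theta_1$ in $r>v|t|$. On $\theta_0u$ the operator equals $\Hco(t)$, and $\|\theta_0u\|_1\lesssim\|\Hco\theta_0u\|$ by (H4) and ellipticity. On $\theta_1u$ it equals $H_0+\sigma B_1$, up to an error $O(\eps^2)$ in $B(H^1,L^2)$, and we use \eqref{eq:free}. This error and the commutators $[L_\sigma,\theta_i]=O(\eps^2)$ are absorbed for large $|t|$.

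By continuity in $\sigma$, the symmetric operator $L_\sigma:H^1\to L^2$ is bijective, hence selfadjoint.
\end{proof}

Choose a smooth $\vartheta:\rr\to[0,1]$ equal to $0$ for $|t|\leq T_0$ and to $1$ for $|t|\geq T_0+1$. Set
\[
b=b_0+\vartheta(1-\eps)b_1,\qquad Y_\eps=\p_t+b\cdot\p_\rx,\qquad L(t)=H(t)+B[b].
\]
Since $\rho\simeq\jt$ on $\supp b_1$, we have $b\in S^0$. For $T_0$ large, $Y_\eps$ is timelike everywhere by (H2). For all $t$, Lemma \ref{lem:gap} and commutation with $\p_\rx$ give
\begin{equation}\label{eq:ell}
\|(L(t)+\ii)^{-1}\|_{H^N\to H^{N+1}}\lesssim\eps^{-N-1},\qquad N\in\mathbb N .
\end{equation}
For a time-dependent operator $P$ we set $\bY P=\p_tP+\ii[B[b],P]$.

\begin{lemma}\label{lem:slow}
For $j\geq1$ and $N\in\mathbb N$ we have $\|\bY^jL\|_{H^{N+1}\to H^N}\lesssim\eps^{j+1}$. Moreover $\|[B_1,L_\sigma]\|_{H^1\to L^2}\lesssim\eps^2$ for $|t|\geq T_0$.
\end{lemma}
\begin{proof}
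We may assume $|t|\geq T_0+1$ in the first claim. The estimates in (H3) are stable under products, smooth compositions and derivatives, because $[Y,\p_\alpha]$ has coefficients in $S^{-1}$. So the coefficients $a$ of $L$ satisfy them.

We have $Y_\eps=Y-\eps b_1\cdot\p_\rx$ with $\eps b_1\in S^{-\mu/2}$. By induction,
\[
Y_\eps^j=Y^j+\sum_{l<j}P_{jl}Y^l,
\]
where the $P_{jl}$ are differential operators in $\rx$ with coefficients in $S^{-(j-l)\mu/2}$, supported in $\supp b_1$. Also $P_{j0}$ annihilates constants. Applied to $a$, the terms with $1\leq l\leq j$ are $O(\eps^{j-l}\eps^{2l})$ by (H3). The term with $l=0$ is $O(\eps^j\eps^2)$ by (H2). Hence $\p^\alpha Y_\eps^ja=O(\eps^{j+1})$ for $j\geq1$.

Now $\bY$ acts on the coefficients of a first order operator as $Y_\eps$ plus a matrix with entries in $S^{-1}$. So the coefficients of $\bY^jL$ are sums of terms $sY_\eps^la$ with $s\in S^{l-j}$, $0\leq l\leq j$. Each is $O(\eps^{j+1})$ with all its derivatives.

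Finally $[B_1,L_\sigma]=[B_1,H]$, and the second claim follows from (H2) and $\p b_1\in S^{-1}$.
\end{proof}

Let $\rx(t,\cdot)$ be the flow of $b$ from time $0$ to time $t$, and set
\[
(V(t)f)({\rm y})=|\det\p_{\rm y}\rx(t,{\rm y})|^{1/2}f(\rx(t,{\rm y})),\qquad V(t,t')=V(t)^{-1}V(t').
\]
These operators are unitary, and $\p_tV=\ii VB[b]$. Since $b\in S^0$, $V(t,t')$ is bounded on each Sobolev space, uniformly for $|t-t'|\leq\jt/2$. The evolution $W(t)=V(t)U(t,0)$ satisfies
\begin{equation}\label{eq:W}
\p_tW=\ii(VLV^{-1})W,\qquad \p_t^j(VLV^{-1})=V(\bY^jL)V^{-1}.
\end{equation}

\section{Adiabatic calculus}\label{sec:ad}
\subsection{A truncated Hilbert transform}
Let $\mathfrak h$ be a Hilbert space. Let $L(s)$, $|s|\leq\ell$, be closed operators with a common dense domain $\mathfrak D$, depending smoothly on $s$ in $B(\mathfrak D,\mathfrak h)$, with $L(0)$ selfadjoint. Let $W(s)$ preserve $\mathfrak D$ and solve $W'=\ii LW$, $W(0)=\one$. On $\mathfrak D$ we define
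\begin{equation}\label{eq:filter}
\begin{gathered}
F=\frac1{\ii\pi}\int\chi(s/\ell)\,\frac{W(s)-\one}s\,ds,\\
R_1=\frac1\pi\int\chi(s/\ell)\,\frac{L(s)-L(0)}s\,W(s)\,ds,\qquad
R_2=\p_\ell F=\frac{\ii}{\pi\ell^2}\int\chi'(s/\ell)W(s)\,ds .
\end{gathered}
\end{equation}

\begin{lemma}\label{lem:ad}
Let $\ell\geq1$ and $0<a\leq\ell$. Assume that for $|s|,|s'|\leq\ell$, $\lambda\geq0$ and $j\geq1$,
\[
\|W(s)\|\leq C,\quad\|(\lambda\pm\ii L(s))^{-1}\|\leq\frac C{\lambda+a^{-1}},\quad\|L^{(j)}(s')L(s)^{-1}\|\leq C_j\ell^{-j}.
\]
Then, with constants depending only on $C$, the $C_j$ and $N$,
\[
{\rm (1)}\ \ \|F-\sgn L(0)\|\lesssim(a/\ell)^{1/2},\qquad{\rm (2)}\ \ \|R_1\|+\|R_2\|\lesssim(a/\ell)^N\quad\hbox{for all }N .
\]
\end{lemma}
\begin{proof}
(1) We use the third assumption only through its consequence
\begin{equation}\label{eq:dres}
\|\p_s(\lambda\pm\ii L(s))^{-1}\|\lesssim\ell^{-1}(\lambda+a^{-1})^{-1}.
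\end{equation}
For $f\in\mathfrak D$, the identity $s^{-1}=\int_0^\infty e^{-\lambda s}d\lambda$ gives
\[
\ii\pi Ff=\int_0^\infty(I_+-I_-)\,d\lambda,\qquad I_\pm=\int_0^\infty\chi(s/\ell)e^{-\lambda s}W(\pm s)f\,ds .
\]
One integration by parts yields
\[
I_\pm=(\lambda\mp\ii L(0))^{-1}f+\int_0^\infty\p_s\big[\chi(s/\ell)(\lambda\mp\ii L(\pm s))^{-1}\big]e^{-\lambda s}W(\pm s)f\,ds .
\]
The first terms contribute $\ii\pi\sgn(L(0))f$. Since $\min(\ell,\lambda^{-1})\leq(\ell/\lambda)^{1/2}$, the others contribute at most a constant times
\[
\|f\|\int_0^\infty\ell^{-1/2}\lambda^{-1/2}(\lambda+a^{-1})^{-1}d\lambda=\pi(a/\ell)^{1/2}\|f\| .
\]

(2) Both operators have the form $\int\kappa(s)W(s)ds$, where $\kappa$ is smooth, supported in $|s|<\ell$, and $\|\kappa^{(j)}(s)L(s)^{-1}\|\lesssim\ell^{-1-j}$. For $R_1$ this follows from $s^{-1}(L(s)-L(0))=\int_0^1L'(\theta s)d\theta$.

Since $W=-\ii L^{-1}W'$, we can replace $\kappa$ by $\ii(\kappa L^{-1})'$. After $N$ such steps, $\kappa$ is replaced by a sum of terms
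\[
\kappa^{(j_0)}(L^{-1})^{(j_1)}\cdots(L^{-1})^{(j_N)},\qquad j_0+\dots+j_N=N .
\]
As $(L^{-1})^{(j)}=L^{-1}O(\ell^{-j})$, each term is $O(\ell^{-1-N}a^{N-1})$. Integration in $s$ gives (2).
\end{proof}

\subsection{Stability of spectral projections}
\begin{lemma}\label{lem:sgn}
Let $L_\sigma=L_0+\sigma B$ be selfadjoint elliptic first order operators, with domain $H^1$ and bounded inverses.
\begin{enumerate}
\item For any two parameters, say $0$ and $1$,
\[
\|\sgn L_1-\sgn L_0\|^2\leq\|BL_0^{-1}\|\,\|BL_1^{-1}\| .
\]
This uses only the invertibility of $L_0$ and $L_1$.
\item If $[B,L_0]$ has order $1$, then $\sgn L_\sigma$ is weakly absolutely continuous in $\sigma$, and
\[
\|\p_\sigma\sgn L_\sigma\|\leq\|L_\sigma^{-1}\|\,\big\||L_\sigma|^{-1/2}[B,L_\sigma]|L_\sigma|^{-1/2}\big\|\leq\|L_\sigma^{-1}\|\,\|[B,L_\sigma]L_\sigma^{-1}\| .
\]
\end{enumerate}
\end{lemma}
\begin{proof}
By the spectral theorem,
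\[
\sgn L=\hbox{s-}\!\!\lim_{\Lambda\to\infty}\frac1\pi\int_{-\Lambda}^\Lambda(L+\ii\lambda)^{-1}d\lambda,\qquad
\int_\rr\big\||L|^{1/2}(L+\ii\lambda)^{-1}f\big\|^2d\lambda=\pi\|f\|^2 .
\]
With the resolvent identity, this bounds $\|\sgn L_1-\sgn L_0\|$ by $\||L_1|^{-1/2}B|L_0|^{-1/2}\|$. Then (1) follows by interpolation.

For (2) we differentiate the truncated integral and write
\[
(L+\ii\lambda)^{-1}B(L+\ii\lambda)^{-1}=B(L+\ii\lambda)^{-2}+(L+\ii\lambda)^{-1}[B,L](L+\ii\lambda)^{-2}.
\]
The first term integrates to $BL^{-1}\cdot2\Lambda L(L^2+\Lambda^2)^{-1}$, which is bounded and tends strongly to $0$. The second is estimated as in (1), with one resolvent bounded by $\|L^{-1}\|$. We conclude by dominated convergence in $\sigma$. The last inequality in (2) is again interpolation.
\end{proof}

\section{The \emph{in/out} vacuum states}\label{sec:inout}
\subsection{Existence}
For $t\in\rr$, let $F(t,\ell)$ and $R_i(t,\ell)$ be the operators \eqref{eq:filter} associated with
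\[
L_t(s)=V(t,t+s)L(t+s)V(t+s,t),\qquad W_t(s)=V(t,t+s)U(t+s,t).
\]
Set $J(t,\ell)=U(0,t)F(t,\ell)U(t,0)$, that is
\begin{equation}\label{eq:J}
J(t,\ell)=\frac1{\ii\pi}W(t)^{-1}\int\chi(s/\ell)\,\frac{W(t+s)-W(t)}s\,ds .
\end{equation}
By \eqref{eq:W} we have $\p_tJ(t,\ell)=U(0,t)R_1(t,\ell)U(t,0)$ on $C_0^\infty$. We choose $\ell(t)=\frac12\eps(t)^{-1}$ and put $F(t)=F(t,\ell(t))$, $J(t)=J(t,\ell(t))$. Then
\begin{equation}\label{eq:dJ}
J'(t)=U(0,t)R(t)U(t,0),\qquad R(t)=R_1(t,\ell(t))+\ell'(t)R_2(t,\ell(t)).
\end{equation}

\begin{proposition}\label{prop:R}
\begin{enumerate}
\item $\|F(t)-\sgn\Hco(t)\|\lesssim\eps^{1/4}$ for large $|t|$.
\item $\|R(t)\|_{L^2\to H^N}=O(\jt^{-\infty})$ for all $N$. For fixed $\ell$, $R_1(t,\ell)$ maps $L^2$ to $H^N$, locally uniformly in $t$.
\item $R(t)$ enlarges supports by at most $C\ell(t)$.
\end{enumerate}
\end{proposition}
\begin{proof}
Let $|t|$ be large and $|s|,|s'|\leq\ell(t)$. Then $\eps(t+s)\simeq\eps(t)$, and Lemmas \ref{lem:gap} and \ref{lem:slow} give
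\[
\|L_t(s)^{-1}\|\lesssim\eps^{-1/2},\qquad\|L_t^{(j)}(s')L_t(s)^{-1}\|\lesssim\eps^{j+1}\eps^{-1}=\eps^j .
\]
So Lemma \ref{lem:ad} applies with $a/\ell\simeq\eps^{1/2}$. We obtain $\|F(t)-\sgn L(t)\|\lesssim\eps^{1/4}$ and $\|R(t)\|=O(\jt^{-\infty})$. By Lemma \ref{lem:sgn}(2),
\begin{equation}\label{eq:dsigma}
\|\p_\sigma\sgn L_\sigma(t)\|\lesssim\eps^{-1/2}\cdot\eps^2\cdot\eps^{-1}=\eps^{1/2}.
\end{equation}
This proves (1).

Next, for arbitrary $t$, repeat the integrations by parts in the proof of Lemma \ref{lem:ad}(2), now using $W_t=(L_t+\ii)^{-1}(-\ii\p_s+\ii)W_t$. By \eqref{eq:ell}, each factor $\p_s^j(L_t+\ii)^{-1}$ gains one derivative, with norm polynomially bounded in $t$. Hence $R_i(t,\ell(t)):L^2\to H^N$ is polynomially bounded in $t$, for each $N$. The same argument applies for fixed $\ell$, locally in $t$. Now (2) follows from $\|u\|_N^2\leq\|u\|\,\|u\|_{2N}$.

Finally (3) holds because $U$ and $V$ have bounded propagation speed.
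\end{proof}

\begin{proof}[Proof of Thm.~\ref{thm:main}(1)]
By \eqref{eq:dJ} and Prop.~\ref{prop:R}(2), $J(t)$ has norm limits $J_\oi$ as $t\to\pm\infty$, and
\begin{equation}\label{eq:rate}
\|J(\pm T)-J_\oi\|=O(T^{-\infty}).
\end{equation}
By Prop.~\ref{prop:R}(1), these are also the limits of $U(0,t)\sgn(\Hco(t))U(t,0)$. They are therefore selfadjoint involutions, and $c^\pm_\oi=\frac12(\one\pm J_\oi)$.
\end{proof}

\subsection{Particle creation}
We have obtained the formula
\begin{equation}\label{eq:K}
K=\frac12\int_\rr U(0,t)R(t)U(t,0)\,dt .
\end{equation}

\begin{lemma}\label{lem:far}
There is $C_0$ such that $\|Kf\|=O(T^{-\infty})\|f\|$, uniformly for $f$ supported in $r\geq C_0T$.
\end{lemma}
\begin{proof}
Let $T$ be large and $f\in C_0^\infty$. Choose $C_0$ so that $\psi(t)=U(t,0)f$ is supported in $r\geq10T$ for $|t|\leq2T$. In the region $\{|t|\leq2T,\ r\geq5T\}$ we have $b=0$ and $Y=\p_t$. Hence for $|t|\leq T$ and $\ell=\ell(T)$,
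\[
R_1(t,\ell)\psi(t)=\frac1\pi\int\chi(s/\ell)\,\frac{H(t+s)-H(t)}s\,\psi(t+s)\,ds .
\]
Neither $\psi$ nor the right side changes if we multiply $p$ by a cutoff in $r/T$ which vanishes for $r\leq5T$ and equals $1$ for $r\geq9T$. By (H2) and (H3), the new Hamiltonian $H_T$ satisfies
\[
H_T-H_0=O(T^{-\mu}),\qquad\p_t^jH_T=O(T^{-\mu j})\qquad\hbox{in }B(H^1,L^2),\quad|t|\leq2T .
\]
So Lemma \ref{lem:ad}(2) applies to $H_T$, with $a\simeq1$ and $\ell\simeq T^{\mu/2}$. It gives $\|\p_tJ(t,\ell)f\|=O(T^{-\infty})\|f\|$ for $|t|\leq T$. We integrate over $[-T,T]$ and use \eqref{eq:rate}.
\end{proof}

\begin{proof}[Proof of Thm.~\ref{thm:main}(2)]
Let $T$ be a large integer and $\theta_T=\chi(r/2C_0T)$. By \eqref{eq:K} and Lemma \ref{lem:far},
\[
K=\frac12\sum_{j=-T}^{T-1}U(0,j)\,Q_j\,U(j,0)\theta_T+O(T^{-\infty}),\qquad Q_j=\int_j^{j+1}U(j,t)R(t)U(t,j)\,dt .
\]
The operator $Q_jU(j,0)\theta_T$ is uniformly bounded from $L^2$ to each $H^N$. Its range consists of functions supported in a cube of side $CT$. Expand these in Fourier series on a larger cube and keep the frequencies $|k|\leq T$. This gives an approximation of rank $O(T^{2d})$, with error $O(T^{-\infty})$.

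Thus $K$ is within $O(T^{-\infty})$ of an operator of rank $O(T^{2d+1})$. This means that $s_j(K)=O(j^{-\infty})$.
\end{proof}

\subsection{Hadamard property}
\begin{proposition}\label{prop:sob}
Assume {\rm (H1)} and {\rm (H5)}. For each $s\in\frac12\mathbb N$ there is $N_s$ such that $\|U(t,t')\|_{H^s\to H^s}\lesssim\langle T\rangle^{N_s}$ for $|t|,|t'|\leq T$.
\end{proposition}
\begin{proof}
Let $\Psi^s$ denote the uniform pseudodifferential operators of order $s$ on $\rr^d$, whose seminorms, with all $t$-derivatives, are bounded in $t$. Let $\Psi^s_{\rm pol}$ be the class where polynomial growth in $t$ is allowed. Set $\bD P=\p_tP-\ii[H,P]$.

\emph{Step 1.} We construct $Q^\pm\in\Psi^0$ with principal symbols $\pi_\pm$ and $\bD Q^\pm\in\Psi^{-1}$, as in \cite{Ta}. Start from any $Q$ with principal symbol $\pi_+$. Replacing it by $3Q^2-2Q^3$, we have $Q^2-Q\in\Psi^{-2}$. Then $\bD Q\in\Psi^0$ and $\bD(Q^2-Q)\in\Psi^{-1}$, so the principal symbol $e$ of $\bD Q$ is off-diagonal with respect to $\pi_\pm$. Since $\tau_+-\tau_-\simeq|k|$, the equation $\ii[\sigma(H),q]=e$ has a solution $q$ of order $-1$. Take $Q^+=Q+{\rm Op}(q)$ and $Q^-=\one-Q^+$.

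\emph{Step 2.} Let $\lambda_\pm(t,\rx,k)=|Z\cdot(\tau_\pm,k)|$. Let $M_\pm\in\Psi^s_{\rm pol}$ be scalar with symbol $\lambda_\pm^s$ for $|k|\geq1$, and set
\[
P=\sum_\pm(M_\pm Q^\pm)^*M_\pm Q^\pm .
\]
The operator $\bD M_\pm$ has principal symbol $\p_t\lambda_\pm^s-\{\sigma(H),\lambda_\pm^s\}$, and $\pi_\pm\,d\sigma(H)\,\pi_\pm=d\tau_\pm\,\pi_\pm$. So $\bD P\in\Psi^{2s}_{\rm pol}$ has principal symbol
\[
\sum_\pm X_\pm(\lambda_\pm^{2s})\pi_\pm,\qquad X_\pm=\p_t-\{\tau_\pm,\cdot\}.
\]
The field $X_\pm$ generates the bicharacteristic flow on $\cN^\pm$, and $\cN^-=-\cN^+$. By (H5), for $C$ large the principal symbols of $C\jt^{-1}P\pm\bD P$ are bounded below by $\jt^{-N}|k|^{2s}$ for some $N$. So is that of $P$. Their square roots are thus symbols with polynomial bounds. For a solution $\psi$ and $\mathcal E=\langle\psi,P\psi\rangle$ we obtain, for some $N$,
\[
|\mathcal E'|\leq C\jt^{-1}\mathcal E+C\jt^N\|\psi\|_{s-1/2}^2,\qquad
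\|\psi\|_s^2\lesssim\jt^N\mathcal E+\jt^{2N}\|\psi\|_{s-1/2}^2,
\]
and $\mathcal E\lesssim\jt^N\|\psi\|_s^2$. The claim follows from Gronwall's inequality and induction on $s$, starting from unitarity at $s=0$.
\end{proof}

\begin{proof}[Proof of Thm.~\ref{thm:main}(3)]
Fix $\ell=\ell(0)$ and a bounded open interval $I$. By \eqref{eq:dJ} and Props.~\ref{prop:R} and \ref{prop:sob}, the operator $J_\oi-J(t,\ell)$ is bounded from $L^2$ to each $H^N$, uniformly for $t\in I$. By \eqref{eq:J},
\[
W(t)J(t,\ell)f=\varsigma(D_t)(Wf)(t),\qquad\varsigma(\tau)=\int\chi(s/\ell)\frac{\sin\tau s}{\pi s}\,ds,
\]
and $\varsigma(\tau)=\pm1+O(|\tau|^{-\infty})$ as $\tau\to\pm\infty$. Hence
\[
W(t)c^\pm_\oi f=\tfrac12(1\pm\varsigma(D_t))(Wf)(t)+E^\pm(t)f,\qquad\sup_{t\in I}\|E^\pm(t)\|_{L^2\to H^N}<\infty .
\]
Up to a smooth positive factor, the left side is the solution $\psi_f^\pm$ written in the coordinates $(t,{\rm y})$. In these coordinates the variable dual to $t$ is $Y_\eps\cdot\xi$. The first term on the right has wavefront set in $\{\pm Y_\eps\cdot\xi\geq0\}$. The second has wavefront set in $\{k=0\}$. The Dirac equation gives $\WF(\psi_f^\pm)\subset\cN$. All these estimates are uniform for $\|f\|\leq1$.

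Since $Y_\eps$ is future timelike and $k\neq0$ on $\cN$, we get $\WF(\psi^\pm_f)\subset\cN^\pm$, uniformly in $f$. Lemma \ref{lem:had} shows that $\omega_\oi$ are Hadamard.

By \eqref{eq:K} and Prop.~\ref{prop:sob}, $K$ maps $L^2$ to every $H^N$. By Lemma \ref{lem:far} and $K=K^*$, the operators $\langle\rx\rangle^NK$ are bounded. So $K$ maps $L^2$ to $\mathcal S$, and by duality $\mathcal S'$ to $L^2$. Interpolation in the scale of the harmonic oscillator gives $K:\mathcal S'\to\mathcal S$.
\end{proof}

\section{Klein--Gordon fields}\label{sec:KG}
Let $A=0$ and $\inf m>0$, and assume (H1)--(H3). The evolution is no longer unitary for a fixed scalar product. We show that it is uniformly bounded, after which Sect.~\ref{sec:inout} applies.

\subsection{Hamiltonian form}
The Cauchy data of a solution of $(-\Box_g+m^2)\phi=0$ are $f=(f_0,f_1)=(\phi,|h|^{1/2}e_0\phi)$. We use the spaces $\cH^s=H^{s+1/2}\oplus H^{s-1/2}$, with norms $\|\cdot\|_s$. The conserved charge $q(f,f)=2\,{\rm Im}\int\bar f_0f_1$ puts $\cH^s$ and $\cH^{-s}$ in duality. Write the equation as $\p_tf=\ii H(t)f$, and set
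\[
\ii B[b]f=(b\cdot\nabla f_0,\ {\rm div}(bf_1)).
\]
We define $\Hco$, $L_\sigma$, $L$ and $\bY$ as before. The operator $V$ now pulls back $f_0$ as a function and $f_1$ as a density, so it preserves $q$. For $L=H+B[b]$ we have
\[
q(f,Lf)=E(f):=\int c|h|^{-1/2}|f_1|^2+c|h|^{1/2}(|\nabla f_0|_h^2+m^2|f_0|^2)+2\,{\rm Re}\,\bar f_1(w+b)\cdot\nabla f_0 .
\]
Complementary $q$-selfadjoint projections on $\cH^0$ with $\pm qc^\pm\geq0$ define a pure quasi-free state. The Hilbert--Schmidt criterion remains valid \cite{Sh,DG}. So does Lemma \ref{lem:had}, with $\Lambda^+-\Lambda^-=\ii G$ in its proof.

\subsection{Energy estimates}
By (H2) and (H3), $1-|w+b|_h/c\gtrsim\eps$, for the velocity field of $L$ and, for large $|t|$, for those of all $L_\sigma$. Hence
\[
\|f_0\|_{L^2}^2+\eps\|f\|_{1/2}^2\lesssim E(f)\lesssim\|f\|^2_{1/2},\qquad|q(f,f)|\lesssim\eps^{-1/2}E(f).
\]
So $L$ is selfadjoint for $E$, and $\|L^{-1}\|\lesssim\eps^{-1/2}$. We use the norms
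\[
\|f\|_E^2=E(f),\qquad\|f\|_L^2=q(f,\sgn(L)f),\qquad\|f\|_{E^*}=\|L^{-1}f\|_E
\]
on $\cH^{1/2}$, $\cH^0$ and $\cH^{-1/2}$. The third is dual to the first, the second interpolates between them, and $\||L|^{1/2}f\|_L=\|f\|_E$. The operator $L$ is selfadjoint for all three. We have $\|(L+\ii)^{-1}\|_{\cH^{-1/2}\to\cH^{1/2}}\lesssim\eps^{-1}$, and commutation with $\p_\rx$ gives the analog of \eqref{eq:ell}.

The operation $\bY$ acts on the coefficients of $E$ as $Y_\eps$ plus terms in $S^{-1}$. So Lemma \ref{lem:slow} holds in $B(\cH^{s+1},\cH^s)$ with the same proof. It gives
\begin{equation}\label{eq:KG}
\|\bY^jL\|_{E\to E^*}\lesssim\eps^j,\qquad\|[B_1,L_\sigma]\|_{E\to E^*}\lesssim\eps .
\end{equation}
By Gronwall's inequality, the energies of the $L_t(s)$ are uniformly equivalent for $|s|\leq\ell(t)$, and $W_t(s)$ is uniformly bounded for them. By duality and interpolation the same holds for the other two norms.

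\subsection{Proof of Thm.~\ref{thm:main} for Klein--Gordon fields}
\emph{Step 1: Prop.~\ref{prop:R} holds in the scale $\cH^s$.} Lemma \ref{lem:ad}(2) applies in the norm $E^*$, by \eqref{eq:KG}. The smoothing argument is unchanged, so $\|R(t)\|_{\cH^{-1/2}\to\cH^N}=O(\jt^{-\infty})$.

Lemma \ref{lem:ad}(1) applies in the norm $\|\cdot\|_L$. Indeed \eqref{eq:dres} follows from \eqref{eq:KG} and $\||L|^{1/2}(\lambda\pm\ii L)^{-1}\|^2\lesssim(\lambda+a^{-1})^{-1}$.

The proof of the first bound in Lemma \ref{lem:sgn}(2), together with \eqref{eq:KG}, gives \eqref{eq:dsigma} in the norm $\|\cdot\|_{L_\sigma}$. In particular
\[
\big|\p_\sigma\|f\|^2_{L_\sigma}\big|\lesssim\eps^{1/2}\|f\|^2_{L_\sigma}.
\]
So all these norms are uniformly equivalent to $\|\cdot\|_{L_0}$. The latter is uniformly equivalent to $\|\cdot\|_0$, because $Y_0$ is uniformly timelike. Thus $F(t)-\sgn\Hco(t)=O(\eps^{1/4})$ on $\cH^0$.

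\emph{Step 2: uniform bounds.} For a solution $f(t)$ let $\mathcal Q(t)={\rm Re}\,q(f(t),F(t)f(t))$. By Step 1, $\mathcal Q(t)\simeq\|f(t)\|_0^2$ for large $|t|$. By \eqref{eq:dJ},
\[
\mathcal Q'={\rm Re}\,q(f,R(t)f)=O(\jt^{-\infty})\,\mathcal Q .
\]
Hence $U(t,0)$ and $U(0,t)$ are uniformly bounded on $\cH^0$.

\emph{Step 3.} The proofs of parts (1) and (2) used unitarity only through such bounds and the conservation of the Hermitian form, so they apply. In Lemma \ref{lem:far}, the estimate for $H_T$ on $\cH^0$ is obtained as in Step 1.

For Prop.~\ref{prop:sob}, conjugate by ${\rm diag}(\langle D_\rx\rangle^{1/2},\langle D_\rx\rangle^{-1/2})$. Then $q$ is a constant matrix and $H\in\Psi^1$. The symbol $\sigma(H)$ has eigenvalues $\tau_\pm$, and $\pm q$ is uniformly positive on the range of $\pi_\pm$. The same computation applies to
\[
\mathcal E=\sum_\pm\pm\, q(M_\pm Q^\pm f,M_\pm Q^\pm f),
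\]
and the induction starts from Step 2. The proof of part (3) is then unchanged, with adjoints taken for $q$. \qed

\section{Radiative metrics}\label{sec:rad}
Thm.~\ref{thm:rad}(1) is contained in Example \ref{ex:rad}. If $\mu\geq1$, then (H5) holds with $Z=Y_0$ by \eqref{eq:shift}.

\subsection{The Einstein equation controls the blue-shift}
We now prove the second case of Thm.~\ref{thm:rad}(2). Let $2/3<\mu<1$ and $p=g-\eta$. By symmetry we consider large $t>0$. Set $u=t-r$ and $\bn=\p_t+\p_r$.

\emph{Step 1: a null condition,} in the spirit of \cite{LR}. We claim that
\begin{equation}\label{eq:null}
\p_tp(\bn,\bn)=O(\rho^{-1}).
\end{equation}
By $(K_\mu)$ we have $\p^\alpha\Gamma^Ip=O(\rho^{-\mu}\langle u\rangle^{-|\alpha|})$. So \eqref{eq:null} is clear outside the region $r/2\leq t\leq2r$. Inside it, the fields $\p_\alpha-(\p_\alpha u)\p_t$ are combinations of the $\Gamma$'s with coefficients in $S^{-1}$. Therefore
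\[
\p_\alpha\p_\beta p=(\p_\alpha u)(\p_\beta u)\p_t^2p+O(\rho^{-1-\mu}\langle u\rangle^{-1}).
\]
We insert this into
\[
2\Ric_{\alpha\beta}=\p^\gamma\p_\alpha p_{\gamma\beta}+\p^\gamma\p_\beta p_{\gamma\alpha}-\Box_\eta p_{\alpha\beta}-\p_\alpha\p_\beta{\rm tr}_\eta\,p+O(\rho^{-2\mu}\langle u\rangle^{-2}).
\]
Using $\eta^{-1}du=-\bn$, $du(\bn)=0$ and $du(\p_t)=1$, we find
\[
\p_t^2p(\bn,\bn)=-2\Ric(\bn,\p_t)+O(\rho^{-1}\langle u\rangle^{-1-\mu}).
\]
The right side is $O(\rho^{-1}\langle u\rangle^{-1-\min(\delta,\mu)})$. Integration at fixed $\rx$, starting from $t=2r$, gives \eqref{eq:null}.

\emph{Step 2: the vector field.} Let $X=\rho^2\p_t+2t\,\rx\cdot\p_\rx=\p_t+tS+\rx\cdot\Omega$ be the Morawetz field. It satisfies $\mathcal L_X\eta=4t\eta$. For large $|t|$ we set
\[
Z=\rho^{-2}X+\gamma\p_t,\qquad\gamma=\jt^{-2/3}.
\]
For bounded $t$ we interpolate with $Y_0$; there (H5) only asks that $Z$ be uniformly timelike.

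Let $\xi\in\cN^+$ and $\theta=|\omega+k/|k||$. We have $\tau=|k|(1+O(t^{-\mu}))$ with $t^{-\mu}=o(\gamma)$, and $0\leq2tr/\rho^2\leq1$. Hence
\[
Z\cdot\xi\geq|k|\,(\theta^2/4+\gamma/2).
\]
Next, $\mathcal L_Xg-4tg=O(\rho^{1-\mu})$ by $(K_\mu)$. So \eqref{eq:shift} gives
\[
\Big|\frac d{dt}(\rho^{-2}X\cdot\xi)\Big|\lesssim t^{-1}|\rho^{-2}X\cdot\xi|+t^{-1-\mu}|k|\lesssim t^{-1}Z\cdot\xi .
\]
Finally $\xi^\sharp=-|k|(\bn+O(\theta+t^{-\mu}))$. So \eqref{eq:shift} and \eqref{eq:null} give
\[
\Big|\frac d{dt}(\gamma\tau)\Big|\lesssim\gamma|k|\,(t^{-1}+t^{-\mu}\theta+t^{-2\mu})\lesssim t^{-1}|k|(\gamma+\gamma^{1/2}\theta)\lesssim t^{-1}Z\cdot\xi .
\]
This proves (H5). \qed

\begin{proof}[Proof of Corollary \ref{cor:HV}]
We use \cite[Thm.~1.1]{HV}, together with its version for both time directions stated after it. Consider vacuum data on $\rr^3$ which are small in a weighted Sobolev norm and Schwarzschildean up to a conormal error $O(r^{-1-\delta})$. Their development is a metric $g$ on $\rr^4$, uniformly close to $\eta$, with $g-\eta=O(\rho^{-1+\epsilon})$ for all $\epsilon>0$. Moreover $g$ is conormal on a compactification of $\rr^4$ built from the Schwarzschild tortoise coordinate $r_*=r+O(\log r)$.

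By interpolation, all conormal derivatives of $g-\eta$ are $O(\rho^{-1+\epsilon})$. Since $r_*-r$ is logarithmic, each $\Gamma$ is a combination of vector fields tangent to the boundary, with conormal coefficients of logarithmic growth. Hence (H1) and $(K_\mu)$ hold for all $\mu<1$. As $\Ric(g)=0$, Thms.~\ref{thm:main} and \ref{thm:rad} apply.
\end{proof}

\subsection{An \emph{in} state which is not Hadamard}
We prove Thm.~\ref{thm:rad}(3). Let $d=3$ and $0<\mu<1$.

\subsubsection{The metrics}
Choose a smooth $\nu:\rr\to[0,\frac12]$ which vanishes for $t\geq-1$ and equals $\frac12|t|^{-\mu}$ for $t\leq-2$. Set
\[
y=r+t-3,\qquad a=-\nu(t)\,y\,\chi(y),\qquad g_0=-dt^2+|d\rx-a\omega\,dt|^2 .
\]
Let $\mathcal W$ be the Fr\'echet space of real Schwartz functions on $M$ which are radial in $\rx$ and vanish for $t\geq-1$. Let $\mathcal O=\{\phi\in\mathcal W:\sup|\phi|<m_0/2\}$. For $\phi\in\mathcal O$ we consider
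\[
g_\phi=(1+\phi/m_0)^2g_0 .
\]
This metric satisfies (H1). It satisfies $(K_\mu)$ because all $\Gamma^Iy$ are bounded on $\supp a$. The slices of $g_0$ are flat and its shift is curl free. By conformal covariance, the Hamiltonian for $(g_\phi,m_0)$ is therefore
\[
H_\phi(t)=H_0-B[a\omega]+\beta\phi .
\]
Let $U_\phi$ be its evolution, $c^0=\one_{\rr^+}(H_0)$, and $c_\phi$ the projection $c^+_{\rm in}$. By Thm.~\ref{thm:main}(1) and Lemma \ref{lem:sgn}(1),
\begin{equation}\label{eq:cphi}
c_\phi=\lim_{t\to-\infty}U_\phi(0,t)c^0U_\phi(t,0)\quad\hbox{in norm}.
\end{equation}
By Duhamel's formula, $\phi\mapsto c_\phi$ is norm continuous. We will show that the $\phi$ for which $c_\phi$ is Hadamard form a meagre subset of $\mathcal O$.

\subsubsection{Blue-shifted wave packets}
We restrict to a partial wave subspace $L^2(\rr^+,dr;\mathbb C^2)$, see \cite[Sect.~4.6]{Th}. In a suitable basis, $\beta=\sigma_1$ and $H_0=\sigma_3D_r+\sigma_1m_0+\sigma_2/r$, where the $\sigma_j$ are the Pauli matrices. With $z=m_0+\phi+\ii/r$, the Dirac equation in the coordinates $(t,y)$ is
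\[
(\p_t+a\p_y+\tfrac12\p_ya)f_1=\ii\bar zf_2,\qquad(\p_t+(a+2)\p_y+\tfrac12\p_ya)f_2=\ii zf_1 .
\]
Let $\Phi(y)=Ce^{\ii k_0y}\chi(y)$, where $C$ and the large number $k_0$ are chosen so that
\[
\|\Phi'\|=1,\qquad\|(D_y-k_0)\Phi'\|\leq k_0/4 .
\]
For $T\geq2$, let $\delta_T(t)$ solve $\delta_T'=-\nu\delta_T$ with $\delta_T(-T)=T^{-2}$. Since $\mu<1$,
\begin{equation}\label{eq:blue}
\delta_T(0)=O(T^{-\infty}).
\end{equation}
For $-T\leq t\leq0$ and $\delta=\delta_T(t)$, set
\[
f_1=\delta^{-1/2}\Phi'(y/\delta),\qquad f_2=\tfrac\ii2z\,\delta^{1/2}\Phi(y/\delta).
\]
On their supports $a=-\nu y$. The left side of the first equation vanishes, and $\|f_2\|=O(\delta)$. The second equation holds up to $O(\delta)$ in $L^2$. Let $u_T$ and $v_T$ be the unit spinors corresponding to $(f_1(0),0)$ and $(f_1(-T),0)$. They do not depend on $\phi$. Since $\delta\leq T^{-2}$, Duhamel's formula gives, for each fixed $\phi$,
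\begin{equation}\label{eq:packet}
U_\phi(-T,0)u_T=v_T+O(T^{-1}).
\end{equation}
Moreover $\|(T^{-2}H_0-k_0)v_T\|$ and $\|(T^{-2}H_0+k_0)\beta v_T\|$ are at most $k_0/4+o(1)$. By the spectral theorem,
\begin{equation}\label{eq:pol}
\langle v_T,c^0v_T\rangle\geq\tfrac{15}{16}-o(1),\qquad\langle\beta v_T,c^0\beta v_T\rangle\leq\tfrac1{16}+o(1).
\end{equation}

\subsubsection{A short pulse}
Let $\zeta\in C_0^\infty((-1,0))$ be nonnegative with integral $1$, and set
\[
\phi_T=T^3\zeta(T^3(t+T))\,\chi(r/4T)\in\mathcal W .
\]
Each seminorm of $\phi_T$ is polynomially bounded in $T$. Fix $\phi\in\mathcal O$. By \eqref{eq:cphi},
\[
c_{\phi+s\phi_T}=S_s^*c_\phi S_s,\qquad S_s=U_\phi(0,-T-1)U_{\phi+s\phi_T}(-T-1,0).
\]
Here $S_s$ is the time-ordered exponential of $-\ii sU_\phi(0,t)\beta\phi_T(t)U_\phi(t,0)$, so $\|\p_s^jS_s\|\leq1$.

The pulse lasts a time $T^{-3}$, while $\|v_T\|_1=O(T^2)$. During the pulse, $U_\phi(t,-T)$ therefore changes $v_T$ and $\beta v_T$ by $O(T^{-1})$. Also $\chi(r/4T)=1$ on $\supp v_T$ for large $T$. With \eqref{eq:packet} and $\beta^2=\one$ we obtain, at $s=0$,
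\[
\p_sS_su_T=-\ii U_\phi(0,-T)\beta v_T+o(1),\qquad\p_s^2S_su_T=-u_T+o(1).
\]
Let $\Theta(s)=\langle S_su_T,c_\phi S_su_T\rangle$. Then $|\Theta'''|\leq8$. By \eqref{eq:cphi} and \eqref{eq:pol},
\[
\Theta''(0)=2\langle\beta v_T,c^0\beta v_T\rangle-2\langle v_T,c^0v_T\rangle+o(1)\leq-\tfrac74+o(1).
\]
Hence for large $T$ and $|s|\leq1/8$,
\begin{equation}\label{eq:second}
|\Theta(s)+\Theta(-s)-2\Theta(0)|\geq s^2 .
\end{equation}

\subsubsection{End of the proof}
For $n\in\mathbb N$ consider the relatively closed sets
\[
\mathcal O_n=\{\phi\in\mathcal O:\ |\langle u_T,(c_\phi-c^0)u_T\rangle|\leq n\,\delta_T(0)\hbox{ for all }T\geq2\}.
\]
The metric $g_\phi$ is flat near $t=0$. If $c_\phi$ is Hadamard, then $c_\phi-c^0$ has a smooth kernel. The $u_T$ are supported in a fixed compact set, and $\|u_T\|_{L^1}^2\lesssim\delta_T(0)$. So such a $\phi$ belongs to some $\mathcal O_n$.

Suppose that $\mathcal O_n$ has an interior point $\phi$. Then for some $N$ and all large $T$ we have $\phi\pm T^{-N}\phi_T\in\mathcal O_n$. By \eqref{eq:second}, $T^{-2N}\leq4n\,\delta_T(0)$, which contradicts \eqref{eq:blue}. So each $\mathcal O_n$ is nowhere dense. By Baire's theorem there is $\phi\in\mathcal O$ for which the \emph{in} state of $g_\phi$ is not Hadamard. \qed

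\end{document}
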